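\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\fro}{{\mathfrak o}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\sD}{{\mathscr D}}
\newcommand{\hsD}{\widehat{\mathscr D}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\bbA}{{\mathbb A}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbD}{{\mathbb D}}
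\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\ra}{\rightarrow}
\newcommand{\dg}{{}^{\dagger}}

\begin{document}

\title[Algebraic models and crystalline distribution algebras]{Algebraic models for modules over crystalline distribution algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split reductive group over the integers of a $p$-adic field. We study which holonomic modules over its crystalline distribution algebra come from the Lie algebra. In any rank, and without any lifting hypothesis, each irreducible module of geometric origin is a subquotient of the scalar extension of an irreducible Lie algebra module. For ${\rm SL}_2$, every holonomic module with Frobenius structure is itself a scalar extension, after a finite extension of the base field, and we answer two questions of Huyghe-Schmidt. We show that the same statement in all ranks would imply the Hodge standard conjecture over finite fields.
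\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a finite extension of $\bbQ_p$, with ring of integers $\fro$ and residue field $k$. We fix a connected split reductive $\fro$-group $G$ and write $\frg$ for its Lie algebra over $K$ and $P$ for its flag scheme.

\vskip5pt

The crystalline distribution algebra $D^\dagger(\cG)$ is a weak completion of $U(\frg)$. By the localization theorem of \cite{HS1}, its coherent modules with trivial central character $\theta_0$ are the global sections of the coherent $\sD^\dagger_\cP$-modules on the formal completion $\cP$ of $P$. In \cite{HS2}, Huyghe and Schmidt deduce that the irreducible $F$-holonomic modules are parametrized by overconvergent $F$-isocrystals on subvarieties of the special fibre $P_s$. These parameters live in characteristic $p$, and it is not clear what they have to do with representations of $\frg$.

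\vskip5pt

A coherent module $M$ over the algebraic differential operators on $P_K$ has a scalar extension $M^\dagger$ to $\sD^\dagger_\cP$, which on global sections is given by $D^\dagger(\cG)\otimes_{U(\frg)}(-)$. Modules of the form $M^\dagger$ are called {\it algebraic}. The notion makes sense on any smooth projective $\fro$-scheme. Huyghe-Schmidt prove that the intermediate extension of a constant isocrystal is algebraic when its support lifts to $\fro$ together with a good resolution of singularities. They also treat the Dwork isocrystal; see \cite{Miy} for hypergeometric modules. In \cite[5.2]{HS2} they ask whether the ${\rm SL}_2$-modules attached to the Drinfeld curve are algebraic, and where their models would lie in Block's classification \cite{Block}. They observe that the algebraization theorem of Christol-Mebkhout \cite{CM} does not decide this, since it says nothing about intermediate extensions.

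\vskip5pt

In this article we study algebraicity for general modules. We call an irreducible coherent $\sD^\dagger_\cP$-module {\it of geometric origin} if it is a subquotient of some $\cH^if_+\cO_X$, where $X$ is a smooth projective $k$-variety and $f:X\ra P_s$ is a morphism. This covers the intermediate extensions of all isocrystals with finite monodromy on all subvarieties, for example those attached to Deligne-Lusztig coverings. Our first main result is the following, cf. Thm. \ref{main1}.

\vskip5pt

{\bf Theorem 1.} {\it On a smooth projective $\fro$-scheme, every irreducible module of geometric origin is a subquotient of $M^\dagger$, for some irreducible regular holonomic module $M$. In particular, every irreducible $D^\dagger(\cG)_{\theta_0}$-module of geometric origin is a subquotient of the scalar extension of an irreducible $U(\frg)$-module.}

\vskip5pt

Neither $X$ nor $f$ is assumed to lift, and in general $X$ is not even dominated by a variety which lifts \cite{vD}. We lift only a dense open subset $j:U\hookrightarrow X$, and show that the canonical morphism $j_!\cO_U\ra j_+\cO_U$ factors through an algebraic module.

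\vskip5pt

Our second result measures how far one can hope to improve on the word ``subquotient''. It rests on Mochizuki's Hodge theory for irregular holonomic modules \cite{Moc}, cf. Thm. \ref{main2a} and Thm. \ref{main2b}.

\vskip5pt

{\bf Theorem 2.} {\it {\rm (a)} There is a smooth projective model of $\bbP^1_K\times\bbP^1_K$ carrying an irreducible module of geometric origin which is not algebraic. This module is the intermediate extension of the constant isocrystal on a liftable affine curve.

{\rm (b)} Suppose that, for all $K$ and all products $G$ of special linear groups, every absolutely irreducible $D^\dagger(\cG)_{\theta_0}$-module of geometric origin becomes algebraic over a finite extension of $K$. Then the Hodge standard conjecture holds for the crystalline cohomology of all smooth projective varieties over finite fields of characteristic $p$, and Frobenius acts semisimply on this cohomology.}

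\vskip5pt

Both parts remain true if ``algebraic'' is weakened to ``a direct summand of $M^\dagger$ with $M$ semisimple holonomic''. The Hodge standard conjecture is known for abelian varieties, by \cite{Anc} in dimension four and by recent work surveyed in \cite{Mil} in general. It is open for arbitrary varieties.

\vskip5pt

For $G={\rm SL}_2$ there is no obstruction, and no hypothesis of geometric origin is needed. Our third main result is the following, cf. Thm. \ref{main3}.

\vskip5pt

{\bf Theorem 3.} {\it Let $G={\rm SL}_2$ and let $V$ be an $F$-holonomic $D^\dagger(\cG)_{\theta_0}$-module. After a finite extension of $K$, there is a $U(\frg)_{\theta_0}$-module $M$ of finite length such that
$$V\simeq D^\dagger(\cG)\otimes_{U(\frg)}M.$$
If $V$ is absolutely irreducible, then $M$ can be chosen irreducible.}

\vskip5pt

The proof is a $p$-adic form of Laplace's method, cf. \cite{Mal}. We show that $V$ is finitely generated over the distribution algebra of a suitable unipotent subgroup. This turns $V$ into a connection on a disc with a single logarithmic pole. By Noot-Huyghe's Fourier transform \cite{H3}, the connection has a Frobenius structure near the boundary of the disc. We apply the theorem of Christol-Mebkhout there, and so never have to control the singularities of the original module.

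\vskip5pt

The modules attached to the Drinfeld curve have explicit models, and for a nontrivial character all their irreducible models lie in Block's third class (Prop. \ref{drinfeld}). This answers both questions of \cite[5.2]{HS2}. We do not decide whether all $F$-holonomic $D^\dagger(\cG)_{\theta_0}$-modules are algebraic in semisimple rank at least two: the scheme in Theorem 2(a) is not a flag scheme over $\fro$, and Theorem 2(b) is only an implication.

\vskip5pt

{\it Notations and Conventions.} We let $\varpi$ be a uniformizer of $\fro$. The letters $P,Q$ denote smooth projective $\fro$-schemes with geometrically connected fibres. The sheaves $\sD^\dagger_\cP$ and $\cO_\cP(\dg Z)$ are understood to be tensored with $\bbQ$. A module is {\it $F$-holonomic} if it is holonomic and admits a Frobenius structure for some power of Frobenius. Such modules are overholonomic \cite{C2}, and we use the six operations of \cite{AC} for them. The Frobenius structure is not part of the data: morphisms, subquotients and irreducibility refer to the category of coherent $\sD^\dagger_\cP$-modules.

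\section{Algebraic modules}

\subsection{Extension of scalars}\label{scalars}

Consider the morphisms $\alpha:\cP\ra P$ and $\iota:P_K\ra P$. For a coherent $\sD_{P_K}$-module $M$ we put
$$M^\dagger:=\sD^\dagger_\cP\otimes_{\alpha^{-1}\iota_*\sD_{P_K}}\alpha^{-1}\iota_*M.$$
The same formula applies to any smooth $\fro$-scheme, and it commutes with restriction to open subschemes. We will use the following known facts.

\begin{itemize}
\item[(F1)] The functor $(-)^\dagger$ is exact and commutes with the duality $\bbD$. It commutes with direct images along morphisms of smooth projective $\fro$-schemes \cite[3.2, 3.3]{HS2}.
\item[(F2)] If $D$ is a relative divisor with strict normal crossings on a smooth $\fro$-scheme, then the natural map $\cO(*D_K)^\dagger\ra\cO(\dg D_s)$ is bijective \cite[4.3.2]{B1}.
\item[(F3)] Let $Z\subset P_s$ be a divisor. A morphism of coherent $\sD^\dagger_\cP(\dg Z)$-modules which is bijective outside $Z$ is bijective \cite[4.3.12]{B2}.
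\end{itemize}

\begin{dfn} A {\it model} of a coherent $\sD^\dagger_\cP$-module $\cM$ is a coherent $\sD_{P_K}$-module $M$ with $M^\dagger\simeq\cM$. We call $\cM$ {\it algebraic} if it has a model.
\end{dfn}

\begin{lemma}\label{simple} An algebraic $F$-holonomic module $\cM$ has a holonomic model. If $\cM$ is irreducible, then it has an irreducible holonomic model.
\end{lemma}
\begin{proof} Let $M$ be a model. The complex $\bbD\cM$ is concentrated in degree zero and $\bbD\bbD\cM\simeq\cM$ \cite{Vir}. By (F1), the module $\cH^0\bbD(\cH^0\bbD M)$ is therefore a model. It is holonomic, because $\cH^0\bbD$ takes coherent modules to holonomic modules \cite[2.6]{HTT}. If $\cM$ is irreducible, then by exactness one of the composition factors of a holonomic model is a model.
\end{proof}

Suppose that $P$ is the flag scheme of $G$. Global sections identify the coherent modules over $\sD_{P_K}$ and $\sD^\dagger_\cP$ with those over $U(\frg)_{\theta_0}$ and $D^\dagger(\cG)_{\theta_0}$ respectively \cite{HTT,HS1}. The functor $(-)^\dagger$ then becomes $D^\dagger(\cG)\otimes_{U(\frg)}(-)$. We use these equivalences to transport all terminology to modules over the two rings.

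\subsection{Cohomology}

Let $d$ be the relative dimension of $P$. We put
$$H^i(M):={\mathbb H}^{i+d}(P_K,\Omega^\bullet\otimes M),\qquad H^i(\cM):={\mathbb H}^{i+d}(\cP,\Omega^\bullet\otimes\cM).$$
These are graded modules over $H^*_{\rm dR}(P_K)=H^*_{\rm rig}(P_s)$. For a smooth connected closed subvariety $X\subset P_s$ of dimension $n$ we write
$$\cB_X:=R\Gamma^\dagger_X(\cO_{\cP,\bbQ})[d-n].$$
This is the direct image of the constant isocrystal $\cO_X$. It is an irreducible and self-dual $F$-holonomic module, cf. \cite{AC} and \cite[2.3]{HS2}.

\begin{lemma}\label{cohom} There are isomorphisms of graded $H^*_{\rm rig}(P_s)$-modules
$$H^*(M)\simeq H^*(M^\dagger)\qquad\text{and}\qquad H^*(\cB_X)\simeq H^{*+n}_{\rm rig}(X).$$
\end{lemma}
\begin{proof} The first is (F1) for $P\ra{\rm Spec}\,\fro$. It is linear, since it comes from a morphism of modules over the de Rham complexes. Next, $H^i(\cB_X)$ is the rigid cohomology $H^{i+2d-n}_{X,\rm rig}(P_s)$ with support in $X$. The second isomorphism is then given by Poincar\'e duality \cite{B3}.
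\end{proof}

\section{Modules of geometric origin}

\subsection{A factorization result}

Let $X\subset Q_s$ be a smooth connected closed subvariety of codimension $c\geq1$. If $Z\subset Q_s$ is a divisor not containing $X$, we let $j:U=X\setminus Z\ra Q_s$ be the immersion. Then $j_+\cO_U=\cB_X(\dg Z)$ and $j_!\cO_U=\bbD(j_+\cO_U)$ are modules, and there is the canonical morphism
$$\theta: j_!\cO_U\longrightarrow\cB_X\longrightarrow j_+\cO_U.$$

\begin{prop}\label{factor} There are a divisor $Z$ not containing $X$ and a regular holonomic $\sD_{Q_K}$-module $N$ such that $\theta$ factors through $N^\dagger$.
\end{prop}
\begin{proof} Choose a line bundle $\cL$ on $Q$ such that $H^1(Q_s,\cL)=0$ and such that the twist by $\cL$ of the ideal of $X$ in $Q_s$ is globally generated. Take $c$ sections of this twist which generate it at the generic point of $X$. They lift to sections of $\cL$, which define relative divisors $D_1,\ldots,D_c$ on $Q$. Put $D=\sum_iD_i$.

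Near the generic point of $X$, the divisor $D_s$ has strict normal crossings and $\bigcap_iD_{i,s}=X$. Choose $Z\not\supset X$ such that both properties hold on $Q_s\setminus Z$. By the Jacobian criterion, there is an open subscheme $Q^\circ\subset Q$ with special fibre $Q_s\setminus Z$ on which $D$ is a relative divisor with strict normal crossings. Let $Y$ be the smooth subvariety $Q^\circ_K\cap\bigcap_iD_i$ of $Q_K$. We take for $N$ the minimal extension of $\cO_Y$ to $Q_K$. It is regular holonomic and self-dual.

We claim that $N^\dagger(\dg Z)\simeq j_+\cO_U$. Consider the holonomic module
$$N_0:=\cO(*D_K)\Big/\sum_i\cO(*(D-D_i)_K).$$
On $Q^\circ_K$, both $N$ and $N_0$ restrict to the direct image of $\cO_Y$. Let $N_1$ be the underived direct image of this restriction under $Q^\circ_K\ra Q_K$. It is holonomic, and the adjunction maps $N\ra N_1\leftarrow N_0$ are bijective on $Q^\circ_K$. By (F3) they induce isomorphisms
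$$N^\dagger(\dg Z)\simeq N_1^\dagger(\dg Z)\simeq N_0^\dagger(\dg Z).$$
On the other hand, $X$ and $\bigcap_iD_{i,s}$ agree outside $Z$. Computing local cohomology by the \v{C}ech complex of the divisors $D_{i,s}$, we find
$$j_+\cO_U=\cO\big(\dg(Z\cup D_s)\big)\Big/\sum_i\cO\big(\dg(Z\cup(D-D_i)_s)\big).$$
The inclusion of rational functions into overconvergent functions therefore gives a morphism $N_0^\dagger(\dg Z)\ra j_+\cO_U$. It is bijective outside $Z$, by (F2) on $Q^\circ$ and exactness. By (F3) it is bijective, which proves the claim.

We obtain a morphism $\beta:N^\dagger\ra j_+\cO_U$ which is bijective outside $Z$. By (F1) the module $N^\dagger$ is self-dual, so we can form the composite
$$\theta': j_!\cO_U\stackrel{\bbD\beta}{\longrightarrow}N^\dagger\stackrel{\beta}{\longrightarrow}j_+\cO_U.$$
Both $\theta$ and $\theta'$ are bijective outside $Z$. By (F3), each of them is the localization map $j_!\cO_U\ra(j_!\cO_U)(\dg Z)$ followed by an isomorphism. Hence they differ by an automorphism of $j_+\cO_U$, and $\theta$ factors through $N^\dagger$.
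\end{proof}

\subsection{D\'evissage}

For $n\geq0$, let $\cS_n$ be the Serre subcategory of coherent $\sD^\dagger_\cP$-modules generated by the modules $\cH^if_+\cO_X$, where $f:X\ra P_s$ is a morphism and $X$ is smooth and projective of dimension at most $n$. Put $\cS_{-1}=0$. An irreducible module lies in $\cS_n$ if and only if it is a subquotient of one of these generators. It is of geometric origin if and only if it lies in some $\cS_n$.

For a quasi-projective $k$-variety $T$ with structure morphism $a$, we write $\omega_T=a^!K$ and $K_T=a^+K$. If $T$ is smooth and connected, then both are shifts of $\cO_T$.

\begin{lemma}\label{devissage} Let $g:T\ra P_s$ be a morphism, with $T$ quasi-projective of dimension at most $n$. The cohomology modules of $g_+\omega_T$ and of $g_!K_T$ lie in $\cS_n$.
\end{lemma}
\begin{proof} We use induction on $n$, starting from $T=\emptyset$. Let $u:T^\circ\ra T$ be a dense open subset, with closed complement $i:T_1\ra T$. There are localization triangles
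\begin{equation}\label{triangles}
i_+\omega_{T_1}\ra\omega_T\ra u_+\omega_{T^\circ}\stackrel{+1}{\ra},\qquad u_!K_{T^\circ}\ra K_T\ra i_+K_{T_1}\stackrel{+1}{\ra}.
\end{equation}
By induction, the assertions for $T$ and for $T^\circ$ are equivalent. So we may assume $T$ integral, and shrink it. Apply de Jong's theorem \cite{dJ} to the closure of $T$ in some $\bbP^r_k\times P_s$. After shrinking $T$, we obtain a finite \'etale covering $T'\ra T$ such that $T'$ is dense and open in a smooth projective variety $X$ over $P_s$. The assertion holds for $X$ by definition, and hence for $T'$. By the trace map, the two complexes for $T$ are direct summands of those for $T'$.
\end{proof}

In particular, let $Y\subset P_s$ be a smooth subvariety and let $\cE$ be an isocrystal on $Y$ which is trivialized by a finite \'etale covering. The lemma shows that the constituents of the intermediate extension of $\cE$ are of geometric origin.

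\begin{thm}\label{main1} Let $\cM$ be an irreducible $\sD^\dagger_\cP$-module of geometric origin. There is an irreducible regular holonomic $\sD_{P_K}$-module $M$ such that $\cM$ is a subquotient of $M^\dagger$.
\end{thm}
\begin{proof} Let $n$ be minimal with $\cM\in\cS_n$. Then $\cM$ is a subquotient of some $\cH^if_+\cO_X$, with $X$ connected of dimension $n$. Embed $X$ over $P_s$, with positive codimension, into the special fibre of $Q=\bbP^r_\fro\times P$. If $\rho:Q\ra P$ is the projection, then $f_+\cO_X=\rho_+\cB_X$. Choose $Z$ and $N$ as in Prop. \ref{factor}, and consider the morphisms
$$\cH^i\rho_+j_!\cO_U\stackrel{a}{\longrightarrow}\cH^i\rho_+\cB_X\stackrel{b}{\longrightarrow}\cH^i\rho_+j_+\cO_U.$$
By the triangles (\ref{triangles}) for $U\subset X$ and Lemma \ref{devissage} for $X\cap Z$, the cokernel of $a$ and the kernel of $b$ lie in $\cS_{n-1}$. Since $\cM\notin\cS_{n-1}$, it is a subquotient of
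$${\rm im}(a)/({\rm im}(a)\cap\ker(b))\simeq{\rm im}(ba).$$
But $ba=\cH^i\rho_+(\theta)$ factors through $\cH^i\rho_+(N^\dagger)$, which is isomorphic to $(\cH^i\rho_+N)^\dagger$ by (F1). So $\cM$ is a subquotient of this last module. Now $\cH^i\rho_+N$ is regular holonomic, and in particular of finite length. By exactness, $\cM$ is a subquotient of $M^\dagger$ for one of its composition factors $M$.
\end{proof}

\section{Obstructions from Hodge theory}

\subsection{Positivity}\label{positivity}

We use the following results of Mochizuki \cite[chap. 18, 19]{Moc}, which extend work of Sabbah \cite{Sab}. Let $M$ be a semisimple holonomic module, not necessarily regular, on a smooth complex projective variety.

\begin{itemize}
\item[(M1)] The cohomology modules of any projective direct image of $M$ are semisimple.
\item[(M2)] There is a sesquilinear form $S$ on $H^*(M)$, pairing $H^{-i}(M)$ with $H^i(M)$, for which the classes of all line bundles are self-adjoint and which has the following property. If $\eta$ is an ample class, $i\geq0$, and $x\in H^{-i}(M)$ is nonzero with $\eta^{i+1}x=0$, then
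$$(-1)^{\lfloor i/2\rfloor}S(x,\eta^ix)>0.$$
\end{itemize}

Statement (M2) expresses that $M$ underlies a polarized wild pure twistor module, whose direct image to a point is a polarized graded Lefschetz twistor structure for every ample class. The pairing does not depend on the ample class, and we have normalized it by constants depending only on the degree. For the linear algebra of such structures, see \cite{AHL}.

\begin{dfn} A coherent $\sD^\dagger_\cP$-module is {\it weakly algebraic} if it is a direct summand of $M^\dagger$, with $M$ semisimple holonomic.
\end{dfn}

By Lemma \ref{simple}, an irreducible algebraic $F$-holonomic module is weakly algebraic.

\begin{prop}\label{HR} Let $X\subset Q_s$ be a smooth geometrically connected closed subvariety of dimension $n$ such that $\cB_X$ is weakly algebraic. Let $\eta$ be the class of a line bundle on $Q$ which is ample on $Q_K$.
\begin{itemize}
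\item[(i)] We have $\deg_X(\eta^n)\neq0$.
\item[(ii)] Let $a$ be a homogeneous polynomial of degree $m\leq n/2$, with rational coefficients, in classes of line bundles on $Q$. If $\gamma=a|_X\in H^{2m}_{\rm rig}(X)$ is nonzero and $\eta^{n-2m+1}\gamma=0$, then
$$(-1)^m\deg_X(\gamma^2\eta^{n-2m})\,\deg_X(\eta^n)>0.$$
\end{itemize}
\end{prop}
\begin{proof} Let $\cB_X$ be a summand of $M^\dagger$, with $M$ semisimple holonomic, and choose an embedding $K\hookrightarrow\bbC$. Then $M_\bbC$ is semisimple. By Lemma \ref{cohom}, we may regard $H^{*+n}_{\rm rig}(X)\otimes_K\bbC$ as a graded submodule of $H^*(M_\bbC)$. Let $v$ be the class $1\in H^0_{\rm rig}(X)$, and let $w\in H^{2n}_{\rm rig}(X)$ be the class of degree one. Put $s=(-1)^{\lfloor n/2\rfloor}S(v,w)$. We have
$$S(av,\eta^{n-2m}av)=S(v,a^2\eta^{n-2m}v)=\deg_X(\gamma^2\eta^{n-2m})\,S(v,w).$$
So (M2), applied to $x=av$ and $i=n-2m$, gives
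$$(-1)^m\deg_X(\gamma^2\eta^{n-2m})\,s>0.$$
The hypotheses of (ii) hold for $a=1$, whence $\deg_X(\eta^n)\,s>0$. Both assertions follow.
\end{proof}

\subsection{A module which is not algebraic}

We use the classical degeneration of a quadric to a Hirzebruch surface. Let $\cV$ be the extension of $\cO(1)$ by $\cO(-1)$ on $\bbP^1_\fro$ whose class is $\varpi$ times a generator of $H^1(\bbP^1_\fro,\cO(-2))$. Put $Q=\bbP(\cV)$. The bundle $\cV_K$ is trivial, so that $Q_K\simeq\bbP^1_K\times\bbP^1_K$. The bundle $\cV_s$ equals $\cO(1)\oplus\cO(-1)$, so that $Q_s\ra\bbP^1_k$ has a section $X$ of self-intersection $-2$.

Since $\cV$ is free over $\bbA^1_\fro$, the part of $X$ above $\bbA^1_k$ lifts to a smooth locally closed subscheme of $Q$. The module $\cB_X$ is the intermediate extension of the constant isocrystal on this affine curve.

\begin{thm}\label{main2a} The module $\cB_X$ is not weakly algebraic, and hence not algebraic, over any finite extension of $K$.
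\end{thm}
\begin{proof} The relative anticanonical bundle of $Q$ is ample on $Q_K$. By the adjunction formula, it has degree $X^2+2=0$ on $X$. We conclude by Prop. \ref{HR}(i).
\end{proof}

\subsection{Flag varieties and the standard conjectures}

Let $X$ be a smooth projective geometrically connected $k$-variety of dimension $n$, with an ample class $L$. Its rigid cohomology is its crystalline cohomology tensored with $K$. The Hodge standard conjecture \cite{Kle} for this cohomology asserts that
\begin{equation}\label{HSC}
(-1)^m\deg_X(\gamma^2L^{n-2m})>0
\end{equation}
whenever $2m\leq n$ and $\gamma\in H^{2m}_{\rm rig}(X)$ is the nonzero class of an algebraic cycle with rational coefficients, with $L^{n-2m+1}\gamma=0$.

\begin{thm}\label{main2b} Suppose that, for all $K$ and all products $G$ of special linear groups, every absolutely irreducible $D^\dagger(\cG)_{\theta_0}$-module of geometric origin becomes weakly algebraic over a finite extension of $K$. Then {\rm(\ref{HSC})} holds for all $X$, $L$ and $\gamma$ as above, and Frobenius acts semisimply on $H^*_{\rm rig}(X)$.
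\end{thm}
\begin{proof} Both assertions may be checked after a finite extension of $K$, and we make such extensions freely.

\vskip5pt

We first reduce to polynomials in divisor classes, by the splitting principle. The class $\gamma$ is a rational polynomial in the Chern classes of finitely many vector bundles. Let $X_1\ra X$ be the fibre product of their flag bundles, with a projective embedding. We cut $X_1$ down as in \cite{KV}. To contain a given subvariety of positive dimension imposes more than $e$ conditions on hypersurfaces of degree $e$. So, for $e>n$, a general such hypersurface contains no positive-dimensional component of any fibre of $X_1\ra X$. Repeating this and using Bertini's theorem, we find a smooth geometrically connected $X'\subset X_1$ which is finite and surjective over $X$. Pullback to $X'$ is injective on cohomology, preserves ampleness and multiplies degrees by a positive integer. We may thus replace $X$ by $X'$ and assume that $\gamma$ is a rational polynomial in divisor classes $D_1,\ldots,D_r$, with $r\geq1$.

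\vskip5pt

Choose $l>0$ such that the $2r$ classes $lL\pm D_i$ are very ample. They embed $X$ into the special fibre of a product $Q$ of $2r$ projective spaces. Then $\gamma$ is the restriction of a rational polynomial in the hyperplane classes, and the sum $\eta$ of these classes restricts to $2rlL$. By Prop. \ref{HR}(ii), the inequality (\ref{HSC}) will follow once $\cB_X$ is known to be weakly algebraic.

Now $Q$ is a partial flag scheme of a product $G$ of special linear groups. Let $\rho:P\ra Q$ be the projection from the full flag scheme, of relative dimension $\delta$. By hypothesis, $\cB_{\rho^{-1}(X)}$ is a summand of $M^\dagger$ with $M$ semisimple holonomic. Since $\rho$ is locally trivial with connected fibre, we have $\cH^{-\delta}\rho_+\cB_{\rho^{-1}(X)}\simeq\cB_X$. By (F1), the module $\cB_X$ is a summand of $(\cH^{-\delta}\rho_+M)^\dagger$, and $\cH^{-\delta}\rho_+M$ is semisimple by (M1). This proves (\ref{HSC}).

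\vskip5pt

Semisimplicity follows by a variant of the classical positivity argument, cf. \cite{Kle}. We may assume that $q=|k|$ is a square. Let $F$ be the $q$-Frobenius and let $u_i$ be the nilpotent part of $q^{-i/2}F$ on $H^i_{\rm rig}(X)$. Put
$$u=\sum_i(-1)^{\lfloor i/2\rfloor}u_i.$$
The characteristic polynomials of $F$ on the spaces $H^i_{\rm rig}(X)$ are rational and pairwise coprime \cite{KM}. Hence $u$ is a rational polynomial in $F$, and it defines an algebraic class $[u]\in H^{2n}_{\rm rig}(X\times X)$. From $FL=qLF$ we get $u_{i+2}L=Lu_i$, and therefore $uL+Lu=0$. This says that $[u]$ is killed by the ample class $L\otimes1+1\otimes L$. By the Lefschetz trace formula,
$$\deg_{X\times X}([u]^2)=\sum_i(-1)^i\,{\rm Tr}\big({}^tu\circ u\mid H^i_{\rm rig}(X)\big).$$
The transpose ${}^tu$ is a polynomial in ${}^tF=q^nF^{-1}$, so it commutes with the nilpotent operator $u$. All the traces therefore vanish. By (\ref{HSC}) for $X\times X$, we conclude that $u=0$.
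\end{proof}

\section{The rank one case}

We suppose $G={\rm SL}_2$, so that $P=\bbP^1_\fro$. Let $t$ be the affine coordinate and $\partial=d/dt$. The ring $A=U(\frg)_{\theta_0}=H^0(P_K,\sD_{P_K})$ is generated by
$$e=\partial,\qquad\vartheta=-\partial t,\qquad f=t^2\partial,$$
and we have the relations
\begin{equation}\label{relations}
[\vartheta,e]=e,\qquad ef=\vartheta(\vartheta+1).
\end{equation}

\subsection{Finiteness over a unipotent subgroup}

We assume that $K$ contains an element $\pi$ with $\pi^{p-1}=-p$, and we put $\xi=e/\pi$. Let
$$A_m=H^0(\cP,\hsD^{(m)}_{\cP,\bbQ}),\qquad A^\dagger=\varinjlim_mA_m=D^\dagger(\cG)_{\theta_0}.$$
Each $A_m$ is a noetherian Banach algebra in which $A$ is dense, and global sections give an equivalence between coherent $\hsD^{(m)}_{\cP,\bbQ}$-modules and finitely generated $A_m$-modules \cite{H1,HS1}.

Let $C_m\subset A_m$ be the closure of $K[e]$. It is the completed distribution algebra of level $m$ of the group of translations. It has the orthonormal basis
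$$\partial^{\langle i\rangle}=\frac{\lfloor i/p^m\rfloor!}{i!}\,\partial^i\qquad(i\geq0).$$
The valuation of $i!/\lfloor i/p^m\rfloor!$ is $\sum_{l=1}^m\lfloor i/p^l\rfloor$, which differs from $i(1-p^{-m})/(p-1)$ by at most $m$. Hence $C_m$ is the algebra of the closed disc
$$|\xi|\leq r_m:=p^{1/(p^m(p-1))},$$
and $C^\dagger=\varinjlim_mC_m$ is the ring $K\langle\xi\rangle^\dagger$ of overconvergent functions on the unit disc. By (\ref{relations}) and continuity,
$$\vartheta c=c\vartheta+\xi\frac{dc}{d\xi}\qquad(c\in C_m).$$
So $\vartheta$ defines on any $A_m$-module a connection over the disc, with a logarithmic pole at the origin.

\vskip5pt

Let $\cM$ be a coherent $\sD^\dagger_\cP$-module. For large $m$, it comes from a system of coherent $\hsD^{(m)}_{\cP,\bbQ}$-modules $\cM_m$ compatible with extension of scalars. Any two such systems agree for $m$ large enough \cite[3.6.2]{B2}. We put $V_m=H^0(\cP,\cM_m)$ and $V=H^0(\cP,\cM)$, so that
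$$V_{m+1}=A_{m+1}\otimes_{A_m}V_m,\qquad V=A^\dagger\otimes_{A_m}V_m=\varinjlim_mV_m.$$
The next result does not require a Frobenius structure.

\begin{prop}\label{finite} Suppose that $\cM$ is coherent over $\cO_{\cP,\bbQ}$ on an affine neighbourhood $\cU$ of $\infty$. For $m$ large enough:
\begin{itemize}
\item[(i)] $V_m$ is finitely generated over $C_m$, and its $C_m$-torsion is killed by a power of $\xi$;
\item[(ii)] the map $C_{m+1}\otimes_{C_m}V_m\ra V_{m+1}$ is bijective.
\end{itemize}
In particular, $V=C^\dagger\otimes_{C_m}V_m$ is finitely generated over $C^\dagger$.
\end{prop}
\begin{proof} The convergent isocrystal $\cM|_\cU$ is coherent at each level and is unchanged by extension of scalars \cite[3.1]{B1}. So $\cM_m|_\cU=\cM|_\cU$ for large $m$. Choose a coherent $\hsD^{(m)}_\cP$-module $\cL$ without $\varpi$-torsion such that $\cL_\bbQ=\cM_m$ \cite[3.4.5]{B2}. Then $\cL(\cU)$ is the unit ball of a Banach module norm on the finitely generated $\cO_{\cP,\bbQ}(\cU)$-module $\cM_m(\cU)$. All such norms are equivalent, so $\cL|_\cU$ is coherent over $\cO_\cU$.

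Consider the global operator $z=\partial^{\langle p^{m+1}\rangle}$. We have $[z,t]=p\,\partial^{\langle p^{m+1}-1\rangle}$. Modulo $\varpi$, the operator $z$ therefore commutes with functions on $\bbA^1_k$, and hence on all of $P_s$. So $\cL/\varpi\cL$ is a module over the commutative algebra $\cO_{P_s}[z]$. We claim that it is coherent. This is clear on $\cU$. On $\bbA^1_k$ it follows from the fact that $\sD^{(m)}_{P_s}$ is generated over $\cO_{P_s}[z]$ by the $\partial^{\langle i\rangle}$ with $i<p^{m+1}$. Indeed, $z^l\partial^{\langle i\rangle}$ is a unit multiple of $\partial^{\langle lp^{m+1}+i\rangle}$.

Since $P_s$ is proper, $H^0(P_s,\cL/\varpi\cL)$ is finitely generated over $k[z]$. So is its submodule $H^0(\cP,\cL)/\varpi H^0(\cP,\cL)$. As $H^0(\cP,\cL)$ is $\varpi$-adically separated, it is finitely generated over $\fro\langle z\rangle\subset C_m$. Thus $V_m$ is finitely generated over the principal ideal domain $C_m$. Its torsion submodule is finite dimensional over $K$ and stable under $\vartheta$. The relation $[\vartheta,\xi]=\xi$ forces $\xi$ to be nilpotent on it. This proves (i).

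The image of the map in (ii) is dense, because $A_m$ is dense in $A_{m+1}$. It is closed, being a submodule of a finitely generated Banach $C_{m+1}$-module. So the map is surjective, and the rank of $V_m$ over $C_m$ is non-increasing in $m$. Once the rank has become constant, the kernel of the map is torsion. By (i), the base change from $C_m$ to $C_{m+1}$ preserves the $K$-dimension of the torsion submodule. This dimension then drops, from $V_m$ to $V_{m+1}$, by the dimension of the kernel. Hence the kernel vanishes for large $m$.
\end{proof}

\subsection{The Frobenius structure at the boundary}

We keep the hypothesis of Prop. \ref{finite} and assume in addition that $\cM$ is $F$-holonomic. Let $\cP'$ be a second formal projective line, with coordinate $\xi$. For a finite set $Z\ni0,\infty$ of closed points of $\cP'$, we write $B_Z=H^0(\cP',\cO_{\cP'}(\dg Z))$. This is a $C^\dagger$-algebra in which $\xi$ is invertible. So $B_Z\otimes_{C^\dagger}V$ is a finitely generated $B_Z$-module with the connection $\xi^{-1}\vartheta$.

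\begin{prop}\label{fourier} After a finite extension of $K$, there is a set $Z$ such that $B_Z\otimes_{C^\dagger}V$ is the module of sections of an overconvergent $F$-isocrystal on $\bbP^1_k\setminus Z$.
\end{prop}
\begin{proof} Put $W=H^0(\cP,\cM(\dg\infty))$. Let $\cF$ be the Fourier transform of $\cM(\dg\infty)$ with respect to the Dwork kernel. It is an $F$-holonomic $\sD^\dagger_{\cP'}(\dg\infty)$-module. By Noot-Huyghe's comparison theorem (\cite{H3}, see also \cite[sec. 3]{AM}), we have $H^0(\cP',\cF)=W$, where $\xi$ acts as $\partial/\pi$ and $d/d\xi$ acts as $-\pi t$. In particular, $\xi\,d/d\xi$ acts as $\vartheta$.

Choose $Z$ such that $\cF(\dg Z)$ is an overconvergent $F$-isocrystal \cite{C1}, and let $E$ be its module of sections. The maps $V\ra W\ra E$ induce a horizontal morphism
$$\phi:B_Z\otimes_{C^\dagger}V\longrightarrow E.$$
Its kernel and cokernel are finitely generated modules with connection, and hence projective. As $B_Z$ is a domain, it suffices to show that $\phi$ is bijective on one fibre. Extending $K$, we choose $a\in\fro^\times$ whose reduction $\bar a$ is not in $Z$. We must show that the two maps
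$$V/(\xi-a)V\longrightarrow W/(\xi-a)W\longrightarrow E/(\xi-a)E$$
are bijective.

The kernel and cokernel of $\cM\ra\cM(\dg\infty)$ are coherent and supported at $\infty$. By the Berthelot-Kashiwara theorem \cite{B4}, they are sums of copies of $\cO_\cP(\dg\infty)/\cO_{\cP,\bbQ}$. So the kernel and cokernel of $V\ra W$ are sums of copies of $K\langle t\rangle^\dagger/K$. The operator $\xi-a=\partial/\pi-a$ is bijective on $K$. It is also bijective on $K\langle t\rangle^\dagger$, with inverse
$$-\sum_{i\geq0}a^{-i-1}\,\frac{i!}{\pi^i}\,\frac{\partial^i}{i!}.$$
Indeed, $|i!/\pi^i|\leq pi$ for $i\geq1$, while $\partial^i/i!$ has norm at most $r^{-i}$ on the disc of radius $r>1$. Hence $\xi-a$ is bijective on the kernel and cokernel of $V\ra W$, and the first map is bijective.

The sheaves $\cF$ and $\cF(\dg Z)$ have no higher cohomology \cite{H2}. On both of them, $\xi-a$ is invertible away from $\bar a$. So $W/(\xi-a)W$ and $E/(\xi-a)E$ are the cokernels of $\xi-a$ on the respective stalks at $\bar a$. These stalks coincide, since $\bar a\notin Z$. Hence the second map is bijective.
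\end{proof}

\subsection{Algebraization}

We use the theorem of Christol-Mebkhout \cite[Thm. 5.0-10]{CM} in the following form. After a finite extension of $K$, an overconvergent $F$-isocrystal on an affine open subset of $\bbP^1_k$ is isomorphic, on a strict neighbourhood of the tube of this subset, to the analytification of an algebraic connection on a Zariski open subset of $\bbP^1_K$.

\begin{thm}\label{main3} Every $F$-holonomic $\sD^\dagger_\cP$-module $\cM$ has a holonomic model over a finite extension of $K$. If $\cM$ is absolutely irreducible, then the model can be chosen irreducible.
\end{thm}
\begin{proof} The module $\cM$ is coherent over $\cO_{\cP,\bbQ}$ on a dense open subset. After extending $K$ and translating by an element of $G(\fro)$, we may assume that this subset contains $\infty$ and that $\pi\in K$. The two preceding propositions then apply.

Extend $K$ once more and apply the theorem of Christol-Mebkhout to $B_Z\otimes_{C^\dagger}V$. We obtain an algebraic vector bundle $\cE_0$ with a meromorphic connection on $\bbP^1_K$, and a horizontal isomorphism between $\cE_0^{\rm an}$ and $V$ on some annulus $1<|\xi|<1+\varepsilon$. Fix $m$ so large that $r_m<1+\varepsilon$ and that Prop. \ref{finite} holds. We glue $V_m$ on the disc $|\xi|\leq r_m$ to $\cE_0^{\rm an}$ on the disc $|\xi|\geq r_m$, along the circle $|\xi|=r_m$. By rigid GAGA, the result is the analytification of a coherent sheaf $\cV$ on $\bbP^1_K$.

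Let $g\in K[\xi]$ be a polynomial whose zeros are the poles of the connection in $r_m<|\xi|<\infty$. It is a unit in $C_m$. Put
$$R=K[\xi,1/g]\subset C_m,\qquad M_0=H^0({\rm Spec}\,R,\cV).$$
Then $M_0$ is finitely generated over $R$, and $C_m\otimes_RM_0=V_m$. By GAGA, $M_0$ consists of the meromorphic sections of $\cV^{\rm an}$ whose poles lie at $\infty$ or at the zeros of $g$. It is therefore stable under $\vartheta$.

We show that $M_0$ is an $A$-submodule of $V_m$. By Prop. \ref{finite}(i), it is the direct sum of a free $R$-module and a module killed by a power of $\xi$. So $M_0\ra V_m$ is injective, and $V_m/M_0$ is a sum of copies of $C_m/R$. Multiplication by $\xi$ is bijective on $C_m/R$. Hence $e$ is bijective on $V_m/M_0$. For $v\in M_0$, the relation (\ref{relations}) gives
$$e(fv)=\vartheta(\vartheta+1)v\in M_0,$$
and so $fv\in M_0$. Thus $M_0$ is stable under $e$, $\vartheta$ and $f$.

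Let $M\subset M_0$ be the $A$-submodule generated by a finite set of $R$-generators. Then $M[1/g]=M_0$, so that the composite
$$C_m\otimes_{K[\xi]}M\stackrel{\sigma}{\longrightarrow}A_m\otimes_AM\stackrel{\tau}{\longrightarrow}V_m$$
is bijective. The first two terms are finitely generated over $C_m$ and $A_m$ respectively. All three are Banach spaces, and both maps are continuous. So $\sigma$ has the continuous left inverse $(\tau\sigma)^{-1}\tau$, and its image is closed. This image is also dense, since it contains $1\otimes M$ and $A$ is dense in $A_m$. Hence $\sigma$ and $\tau$ are bijective, and
$$A^\dagger\otimes_AM\simeq A^\dagger\otimes_{A_m}V_m=V.$$
Thus $\cM$ is algebraic, and we conclude by Lemma \ref{simple}.
\end{proof}

\subsection{The Drinfeld curve}

We no longer assume $\pi\in K$. Let $q$ be a power of $p$ with $\bbF_{q^2}\subset k$, so that $\mu_{q+1}\subset K$. Let $v:Y\ra P_s$ be the complement of $\bbP^1(\bbF_q)$. The Drinfeld curve is the $\mu_{q+1}$-covering of $Y$ given by
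$$w^{q+1}=t-t^q.$$
The direct image of its constant isocrystal is the sum of the rank one isocrystals $\cE(j)$ generated by $w^j$, for $0\leq j\leq q$. We put $V(j)=H^0(\cP,v_{!+}\cE(j))$. Up to numbering, these are the modules considered in \cite[5.2]{HS2}. The module $V(0)$ is the trivial representation.

\begin{prop}\label{drinfeld} Let $1\leq j\leq q$.
\begin{itemize}
\item[(i)] The $U(\frg)$-module $M(j)=K[t,(t-t^q)^{-1}]\,w^j$ is an irreducible model of $V(j)$.
\item[(ii)] No nonzero element of $\frg$ has an eigenvector in $V(j)$, even after a finite extension of $K$. The same holds for every irreducible model of $V(j)$. In particular, such a model is neither a weight module nor a Whittaker module, and it lies in Block's third class.
\end{itemize}
\end{prop}
\begin{proof} (i) The plane curve $xy^q-x^qy=z^{q+1}$ is smooth over $\fro$. The map $u=[x:y]$ is a finite morphism from this curve to $P$. With $t=x/y$ and $w=z/y$, it extends the Drinfeld covering. The exponents of $w^j$ at the zeros of $t-t^q$ and at $\infty$ are congruent to $j/(q+1)$ modulo $\bbZ$. As they are not integers, the localization of $M(j)$ is a minimal extension. It is therefore irreducible, and it is the isotypic component of $u_{K+}\cO$ corresponding to $w^j$.

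By (F1) we have $(u_{K+}\cO)^\dagger\simeq u_{s+}\cO$, compatibly with the action of $\mu_{q+1}$. By base change, $i^!u_{s+}\cO$ is concentrated in degree one for the inclusion $i$ of any closed point. So $u_{s+}\cO$ has no nonzero submodule with finite support. Being self-dual, it has no such quotient either. Hence $u_{s+}\cO=\bigoplus_jv_{!+}\cE(j)$, and (i) follows by taking isotypic components.

(ii) Suppose that $xs=cs$, with $0\neq x\in\frg$, $0\neq s\in V(j)$ and $c\in K$. Since $v_{!+}\cE(j)\subset v_+\cE(j)$, we can write $s=bw^j$ with $b$ a nonzero overconvergent function. The vector field $x$ has at most two zeros, and $q+1\geq3$. So there is a point of $\bbP^1(\bbF_q)$ whose residue disc contains no zero of $x$. The $1$-form $\omega$ dual to $x$ is holomorphic on this disc. On a thin annulus near its boundary, on which $b$ has no zeros, we have
$$\frac{db}{b}+j\,\frac{dw}{w}=c\,\omega.$$
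The residues of these three forms lie in $\bbZ$, in $j/(q+1)+\bbZ$ and in $\{0\}$ respectively. This is a contradiction, and the same argument works over any finite extension of $K$. Finally, an irreducible model maps nontrivially to $V(j)$, and therefore embeds into it.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} T. Abe and D. Caro. Theory of weights in $p$-adic cohomology. {\it Amer. J. Math.} 140 (2018).

\bibitem{AM} T. Abe and A. Marmora. Product formula for $p$-adic epsilon factors. {\it J. Inst. Math. Jussieu} 14 (2015).

\bibitem{AHL} O. Amini, J. Huh and M. Larson. A decomposition theorem for Lefschetz modules. arXiv:2511.02026.

\bibitem{Anc} G. Ancona. Standard conjectures for abelian fourfolds. {\it Invent. Math.} 223 (2021).

\bibitem{B1} P. Berthelot. Cohomologie rigide et th\'eorie des $\sD$-modules. In {\it $p$-adic analysis (Trento, 1989)}, Lecture Notes in Math. 1454, 1990.

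\bibitem{B2} P. Berthelot. $\sD$-modules arithm\'etiques I. Op\'erateurs diff\'erentiels de niveau fini. {\it Ann. Sci. \'Ecole Norm. Sup.} 29 (1996).

\bibitem{B3} P. Berthelot. Dualit\'e de Poincar\'e et formule de K\"unneth en cohomologie rigide. {\it C. R. Acad. Sci. Paris} 325 (1997).

\bibitem{B4} P. Berthelot. Introduction \`a la th\'eorie arithm\'etique des $\sD$-modules. {\it Ast\'erisque} 279 (2002).

\bibitem{Block} R. Block. The irreducible representations of the Lie algebra $\mathfrak{sl}(2)$ and of the Weyl algebra. {\it Adv. Math.} 39 (1981).

\bibitem{C1} D. Caro. Fonctions $L$ associ\'ees aux $\sD$-modules arithm\'etiques. Cas des courbes. {\it Compos. Math.} 142 (2006).

\bibitem{C2} D. Caro. Stabilit\'e de l'holonomie sur les vari\'et\'es quasi-projectives. {\it Compos. Math.} 147 (2011).

\bibitem{CM} G. Christol and Z. Mebkhout. Sur le th\'eor\`eme de l'indice des \'equations diff\'erentielles $p$-adiques IV. {\it Invent. Math.} 143 (2001).

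\bibitem{vD} R. van Dobben de Bruyn. A variety that cannot be dominated by one that lifts. {\it Duke Math. J.} 170 (2021).

\bibitem{HTT} R. Hotta, K. Takeuchi and T. Tanisaki. {\it $D$-modules, perverse sheaves, and representation theory.} Birkh\"auser, 2008.

\bibitem{H1} C. Huyghe. $\sD^\dagger$-affinit\'e de l'espace projectif. {\it Compositio Math.} 108 (1997).

\bibitem{H2} C. Huyghe. $\sD^\dagger(\infty)$-affinit\'e des sch\'emas projectifs. {\it Ann. Inst. Fourier} 48 (1998).

\bibitem{HS1} C. Huyghe and T. Schmidt. $\sD$-modules arithm\'etiques sur la vari\'et\'e de drapeaux. {\it J. Reine Angew. Math.} 754 (2019).

\bibitem{HS2} C. Huyghe and T. Schmidt. Intermediate extensions and crystalline distribution algebras. arXiv:2005.05231, version of May 2020.

\bibitem{dJ} A. J. de Jong. Smoothness, semi-stability and alterations. {\it Publ. Math. IH\'ES} 83 (1996).

\bibitem{KM} N. Katz and W. Messing. Some consequences of the Riemann hypothesis for varieties over finite fields. {\it Invent. Math.} 23 (1974).

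\bibitem{Kle} S. Kleiman. Algebraic cycles and the Weil conjectures. In {\it Dix expos\'es sur la cohomologie des sch\'emas}, North-Holland, 1968.

\bibitem{KV} A. Kresch and A. Vistoli. On coverings of Deligne-Mumford stacks and surjectivity of the Brauer map. {\it Bull. London Math. Soc.} 36 (2004).

\bibitem{Mal} B. Malgrange. {\it \'Equations diff\'erentielles \`a coefficients polynomiaux.} Birkh\"auser, 1991.

\bibitem{Mil} J. S. Milne. On the Hodge, Tate, and standard conjectures for abelian varieties. arXiv:2612.32557.

\bibitem{Miy} K. Miyatani. $p$-adic generalized hypergeometric equations from the viewpoint of arithmetic $\sD$-modules. arXiv:1607.04852.

\bibitem{Moc} T. Mochizuki. Wild harmonic bundles and wild pure twistor $D$-modules. {\it Ast\'erisque} 340 (2011).

\bibitem{H3} C. Noot-Huyghe. Transformation de Fourier des $\sD$-modules arithm\'etiques I. In {\it Geometric aspects of Dwork theory}, de Gruyter, 2004.

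\bibitem{Sab} C. Sabbah. Polarizable twistor $\sD$-modules. {\it Ast\'erisque} 300 (2005).

\bibitem{Vir} A. Virrion. Dualit\'e locale et holonomie pour les $\sD$-modules arithm\'etiques. {\it Bull. Soc. Math. France} 128 (2000).

\end{thebibliography}

\end{document}
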